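\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\R_c}
\newcommand{\KR}{\widetilde{K}}
\newcommand{\KO}{\widetilde{K_0}}
\newcommand{\Pt}{{\rm P}}
\newcommand{\TC}{{\rm TC}^0}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\begin{document}

\title[On the Degree Spectra of Subrecursive Reals]{On the Degree Spectra of Ordered Groups and Fields of Subrecursive Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which oracles compute a copy of the structure $\KR$ of real numbers generated by a class $K$ of total functions. Korovina and Kudinov showed that under natural restrictions on $K$ there is no computable copy. We prove that under these restrictions $\KR$ is an ordered group, and that its degree spectrum consists of the high degrees if it is divisible and of the degrees $\geq\mathbf{0}'$ if it is not. Both cases occur. In particular, the fields of polynomial time computable reals and of $\mathcal{E}_n$-computable reals, $n\geq 2$, have copies computable in exactly the high degrees. A degree computes an ordered group or field, archimedean or not, into which these reals embed if and only if it is high or PA. We also give a criterion of presentability that needs no effectiveness assumption on $K$.
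\end{abstract}

\maketitle

\section{Introduction}

\noindent An ordered field of reals may have no computable copy even when its elements form a computable sequence. The primitive recursive reals are a well-known example (see \cite{Khisamiev,SS}). Korovina and Kudinov \cite{KK} studied the structure $\KR$ of reals whose signed binary digits are given by functions from a class $K$. Their main theorem says that $\KR$ has no computable copy if $K$ has a computable universal function and satisfies some closure conditions. They applied it to the polynomial time computable reals and to the Grzegorczyk classes $\mathcal{E}_n$, $n\geq 2$. The abstract of the journal version \cite{KKjournal} states the result for $\mathcal{E}_n$, $n\geq 3$.

\noindent These theorems exclude the degree $\mathbf{0}$ but do not say which oracles are enough. Exact answers are known for classes closed under Turing reducibility. The spectrum of the field of all computable reals is the set of high degrees \cite{KKspectrum,DGM}. More generally, by Downey, Greenberg and Miller \cite{DGM}, the field of reals in a countable Turing ideal is computable from exactly the degrees that list the functions of the ideal. High degrees also appear in the work of Miller and Ocasio Gonz\'alez \cite{MO} on archimedean parts of computable real closed fields. Subrecursive classes are not Turing ideals, and for them $\KR$ need not even be a field.

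\noindent In this paper we find the degree spectrum of $\KR$ for every class covered by the main theorem of \cite{KK}. One might expect it to be the set of high degrees in all cases. This turns out to be true exactly when the group $\KR$ is divisible, as it is for all the fields above. Otherwise the spectrum is the cone above $\mathbf{0}'$, and then even the group without its order has no computable copy. We also show that the obstruction does not come from the archimedean property: no computable ordered abelian group contains a copy of $\KR$. The degrees that compute such a group are exactly the high degrees and the PA degrees.

\noindent We do not use the index set technique of \cite{KK}. Testing independence with a dominating function is an idea that we take from the work on Turing ideals \cite{DGM}. Reassigning the values of a basis during a construction goes back to Dobritsa \cite{Dobritsa}; see \cite{GLS,HMM} for ordered groups and real closed fields. The alternative ``high or PA'' is modelled on Jockusch's theorem \cite{Jockusch} about lists that contain all computable sets.

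The material is arranged in the following way.

\noindent Section~\ref{sec_prelim} fixes the terminology and recalls the facts that we use.

\noindent In Section~\ref{sec_algebra} we show that $\KR$ is always a group, which answers a question from \cite[Section~5]{KK}. We also characterise the classes for which it is divisible and those for which it is a real closed field.

\noindent In Section~\ref{sec_criterion} we prove a criterion for an oracle to compute a copy of $\KR$. Here $K$ need not have a universal function or consist of computable functions.

\noindent In Section~\ref{sec_halting} we code the halting problem into every non-divisible $\KR$, and give an example of such a group.

\noindent Section~\ref{sec_extensions} deals with non-archimedean extensions of $\KR$.

\noindent Section~\ref{sec_spectra} contains the main theorem (Theorem~\ref{main}) and its applications.

\section{Preliminaries}\label{sec_prelim}

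Our references are \cite{Soare} for computability theory, \cite{ErshGonch} for computable model theory and \cite{Ko} for complexity of reals. We write $\ell(n)$ for the binary length of $n$, with $\ell(0)=0$, and $\|x\|$ for the distance from $x\in\R$ to the nearest integer. The field of computable reals is denoted by $\Rc$.

A function $d$ \emph{dominates} $g$ if $d(k)\geq g(k)$ for almost all $k$. An oracle $X$ is \emph{high} if $\emptyset''\leq_T X'$. By Martin's theorem \cite{Martin} this holds if and only if $X$ computes a function dominating all computable functions. An oracle $X$ is \emph{PA} if it computes a set separating
\[
U_0=\{e\mid\varphi_e(e)=0\}\quad\text{and}\quad U_1=\{e\mid\varphi_e(e)=1\}.
\]
In this case every consistent c.e.\ theory has an $X$-computable model.

\subsection{Admissible Classes and Their Reals}

\begin{definition}
A countable class $K$ of total numerical functions is \emph{admissible} if it contains zero, successor, the projections, $+$, $\dotminus$, $\cdot$ and $[x/2]$, and is closed under superposition and bounded recursion on notation. The latter means that if $\alpha,\psi,g\in K$,
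\[
f(\bar x,0)=\alpha(\bar x),\qquad f(\bar x,y)=\psi(\bar x,y,f(\bar x,[y/2]))\ \text{ for } y\geq 1,
\]
and $f\leq g$, then $f\in K$. The class is \emph{effective} if its unary functions form a computable sequence.
\end{definition}

\begin{remark}\label{rm_classes}
Every class satisfying the restrictions of \cite[Section~8]{KK} is admissible and effective. Those restrictions allow ordinary bounded recursion in place of recursion on notation, but the former gives the latter: one computes $f(\bar x,[y/2^{\ell(y)-j}])$ by recursion on $j\leq\ell(y)$, with the bound $\max_{z\leq y}g(\bar x,z)$. Restriction (3) of \cite{KK}, on ranges of functions, will not be needed.
\end{remark}

Let $K_0$ be the class of functions computable simultaneously in polynomial time and linear space, where arguments are binary and the output counts towards the space. By Thompson's theorem \cite{Thompson}, $K_0$ is generated from zero, the projections, the binary successors and concatenation by superposition and bounded recursion on notation. Concatenation is $x\cdot 2^{\ell(y)}+y$, and $2^{\ell(y)}$ is defined by recursion on notation with the bound $2y+1$. So $K_0$ is the least admissible class.

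Other effective admissible classes are $\mathcal{E}_n$ for $n\geq2$, the primitive recursive functions, the class $\Pt$ of functions computable in time polynomial in the lengths of the arguments, and the class $K_\Pt$ of polynomially bounded functions computable in time polynomial in the values of the arguments.

We say that a set or relation is in $K$ if its characteristic function is. A function with values in $\Z$ or $\Q$ is in $K$ if its sign, numerator and denominator are. As in \cite[Section~5]{KK}, up to a shift of the digits, we put
\[
\KR=\Big\{m+\sum_{i\geq 0}f(i)2^{-i-1}\ \Big|\ m\in\Z,\ f\in K,\ f:\omega\to\{-1,0,1\}\Big\}.
\]
In particular $\sum_{n\in B}2^{-n}\in\KR$ for every set $B\in K$. The set $\widetilde{K_\Pt}$ consists of the polynomial time computable reals of \cite{Ko}. The elements of $\widetilde{\Pt}$ are called ${\rm SP}$-numbers in \cite{KK}.

From now on $K$ is an admissible class.

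\begin{lemma}\label{blocks}
Let $f:\omega\to\{-1,0,1\}$ be in $K$. Then so is a function $w(i,y)$ coding the block $f(i),\dots,f(i+\ell(y)-1)$. Hence $K$ contains every function that is computed in polynomial time and linear space from $i$, $y$ and this block.
\end{lemma}
\begin{proof}
The function $w(i,y)=\sum_{j<\ell(y)}(f(i+j)+1)4^j$ is defined by recursion on notation in $y$, with the bound $4^{\ell(y)}$. Compose it with functions from $K_0$.
\end{proof}

\subsection{Presentations and Listings}

An \emph{$X$-computable copy} of a structure is given by a numbering of its universe in which the operations, relations and equality are $X$-computable. The \emph{degree spectrum} is the set of degrees of all $X$ for which there is such a copy. Following \cite{KK}, we regard a set $M$ of reals containing $0$ as a structure with the constant $0$ and the relations $x+y\leq z$ and $x+y\geq z$. If $M$ is a group, then this structure has the same spectrum as the ordered group $(M,+,\leq)$.

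The spectrum of a real closed field does not depend on whether the order is in the language, since the positive elements are the non-zero squares. We use the Ershov--Madison theorem (see \cite{Madison,ErshGonch}) in relativised form: the real closure of an $X$-computable ordered field has an $X$-computable copy.

A sequence $(x_n)$ of reals is \emph{$X$-computable} if, given $n$ and $s$, the oracle $X$ computes a rational within $2^{-s}$ of $x_n$.

\begin{definition}
Let $M\subseteq\R$ be countable.
\begin{enumerate}
\item An \emph{$X$-listing} of $M$ is an $X$-computable sequence $(x_n)$ with range $M$. It is \emph{full} if the set
\[
D=\Big\{(r_0,\dots,r_n)\in\Q^{<\omega}\ \Big|\ \sum_{j\leq n}r_jx_j\in M\Big\}
\]
is c.e.\ in $X$.
\item $X$ \emph{dominates} $M$ if $X$ computes a function that dominates every total function computable from the binary expansions of finitely many elements of $M$.
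\end{enumerate}
\end{definition}

Every listing of a divisible group is full. If $M\subseteq\Rc$, then $X$ dominates $M$ if and only if $X$ is high.

\section{When $\KR$ is a group, a divisible group, a real closed field}\label{sec_algebra}

We first replace digits by fractional parts. The next lemma is a form of the classical fact that signed digits can be added without long carries \cite{Avizienis}.

\begin{lemma}\label{fractional}
For $x\in\R$ the following claims are equivalent.
\begin{enumerate}
\item $x\in\KR$.
\item There is a rational-valued $u\in K$ with $\|2^ix-u(i,y)\|\leq 1/y$ for all $i\geq 0$ and $y\geq 1$.
\item There is a rational-valued $u\in K$ with $\|2^ix-u(i)\|\leq 1/8$ for all $i\geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
$1)\to 2)$. If $x=m+\sum f(i)2^{-i-1}$, then $2^ix\equiv\sum_{j\geq0}f(i+j)2^{-j-1}\pmod 1$. Take the first $\ell(y)$ terms and apply Lemma~\ref{blocks}.

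\noindent $2)\to3)$. Put $y=8$.

\noindent $3)\to1)$. We may assume $|u(i)|\leq1/2$. Let $m_i$ be the integer with $|2^ix-m_i-u(i)|\leq1/8$, and put $f(i)=m_{i+1}-2m_i$. Then
\[
|f(i)-(2u(i)-u(i+1))|\leq 3/8 .
\]
So $f(i)$ is the integer nearest to $2u(i)-u(i+1)$, and $f\in K$. Moreover $|f(i)|\leq 3/2+3/8<2$. Finally, $x=\lim m_i2^{-i}=m_0+\sum f(i)2^{-i-1}$.
\end{proof}

\begin{proposition}\label{group}
$\KR$ is a subgroup of $(\R,+)$. It contains $\Q$ and is $2$-divisible.
\end{proposition}
\begin{proof}
If $u,u'$ satisfy claim (2) for $x,x'$, then $u(i,16)-u'(i,16)$ satisfies claim (3) for $x-x'$. For rational $x$ the fractional part of $2^ix$ is eventually periodic in $i$, so it is a function from $K_0$. Halving is a shift of the index $i$ in claim (3).
\end{proof}

For a set $A$ put $\#A(n)=|A\cap[0,n)|$. We say that $K$ is \emph{closed under counting} if $\#A\in K$ for every set $A\in K$. It is \emph{closed under counting modulo $p$} if $(\#A\bmod p)\in K$ for every set $A\in K$.

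\begin{remark}\label{parameters}
Both properties extend to counting with parameters. Let $R(\bar x,y)$ be a relation in $K$, and let $w\geq z$ denote the Cantor code of $(\bar x,z)$. The set $A$ of all $w^2+y$ with $y<z$ and $R(\bar x,y)$ is in $K$, and
\[
|\{y<z\mid R(\bar x,y)\}|=\#A(w^2+w)-\#A(w^2).
\]
\end{remark}

\begin{proposition}\label{divisible}
Let $p$ be an odd prime. The group $\KR$ is $p$-divisible if and only if $K$ is closed under counting modulo $p$.
\end{proposition}
\begin{proof}
Assume that $K$ is closed under counting modulo $p$, and let $x=m+\sum f(j)2^{-j-1}\in\KR$. Put $m_i=2^im+\sum_{j<i}f(j)2^{i-1-j}$. If $2\theta\equiv1\pmod p$, then
\[
m_i\equiv 2^i\Big(m+\sum_{c<p}c\cdot\#A_c(i)\Big)\pmod p,\qquad A_c=\{j\mid f(j)\theta^{j+1}\equiv c\!\!\pmod p\}.
\]
The sets $A_c$ are in $K$, so $(m_i\bmod p)$ is a function from $K$. Since
\[
2^i\,\frac xp=\frac{m_i}{p}+\frac1p\sum_{j\geq0}f(i+j)2^{-j-1},
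\]
this residue and three digits of $x$ give claim (3) of Lemma~\ref{fractional} for $x/p$.

Conversely, let $\KR$ be $p$-divisible and $A\in K$. Put $t=p-1$ and $x=\sum_{j\in A}2^{-t(j+1)}\in\KR$. Then $2^{tn}x=M_n+\rho_n$, where $M_n$ is an integer, $M_n\equiv\#A(n)\pmod p$ and $0\leq\rho_n\leq1/3$. Let $u$ satisfy claim (2) for $x/p$. Modulo $p$, the number $p\cdot u(tn,4p)$ lies in $[M_n-\frac14,M_n+\frac7{12}]$. Hence $\#A(n)\equiv\lfloor p\cdot u(tn,4p)+\frac14\rfloor\pmod p$.
\end{proof}

Real closedness is proved in \cite{Ko} for the polynomial time computable reals and in \cite[Proposition~1]{KK} for classes closed under bounded recursion. To get the exact condition we use two results on uniform $\TC$, a class that contains addition, multiplication and comparison of binary numbers.
\begin{itemize}
\item A language is in uniform $\TC$ if and only if it is defined by a first-order sentence with majority quantifiers over the positions of a word, using $<$, the bit predicate and the letter predicates \cite{BIS}.
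\item For each fixed $d$ there is a uniform $\TC$ algorithm which, given a rational polynomial of degree $d$ in binary and $t$ in unary, approximates each of its complex roots within $2^{-t}$ \cite{Jerabek}.
\end{itemize}

\begin{proposition}\label{field}
The following claims are equivalent.
\begin{enumerate}
\item $\KR$ is closed under multiplication.
\item $K$ is closed under counting.
\item $\KR$ is a real closed field.
\end{enumerate}
\end{proposition}
\begin{proof}
$1)\to2)$. Let $A\in K$. For $k\geq2$ put $T_k=16^k$ and $h_k=k+4$, so that $2^kh_k\leq T_k/8$. Define
\[
x_k=\sum_{j<2^k,\ j\in A}2^{-T_k-jh_k},\qquad y_k=\sum_{j<2^k}2^{-T_k-jh_k}.
\]
The exponents that occur form sets in $K$, so $x=\sum x_k$ and $y=\sum y_k$ are in $\KR$.

Given $n$, put $k=\ell(n)+2$, $h=h_k$ and $E=2T_k+(n-1)h$. Then $\frac{15}8T_k\leq E\leq 3T_k$. We split $2^Exy=\sum_{i,j}2^Ex_iy_j$ into three parts.
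\begin{itemize}
\item If $i,j\leq k$ and $(i,j)\neq(k,k)$, then $2^Ex_iy_j$ is an integer, since $\frac98(T_i+T_j)<E$.
\item The terms with $\max(i,j)>k$ add up to at most $2^E\cdot4\cdot2^{-16T_k}\leq2^{-h-3}$.
\item We have $2^Ex_ky_k=\sum_rc_r2^{(n-1-r)h}$ with integers $0\leq c_r\leq2^k$ and $c_n=\#A(n+1)$. The terms with $r<n$ are integers. Those with $r>n$ add up to at most $2^{k+1-2h}=2^{-h-3}$.
\end{itemize}
Therefore $2^Exy\equiv(c_n+\delta)2^{-h}\pmod1$ with $0\leq\delta\leq1/4$. Let $u$ satisfy claim (2) of Lemma~\ref{fractional} for $xy$. Then $c_n$ is the residue modulo $2^h$ of the integer nearest to $2^hu(E,2^{h+3})$. As functions of $n$, both $E$ and $2^h$ are in $K_0$. So $\#A\in K$.

\noindent $2)\to3)$. Let $z$ be either a product of two elements of $\KR$ or a simple real root of a polynomial with coefficients in $\KR$. Truncate the factors, or the coefficients, to their first $n$ digits. In the first case the product changes by $O(2^{-n})$. In the second case, for large $n$, the truncated polynomial has the same degree, one of its roots is within $O(2^{-n})$ of $z$, and the others lie outside a fixed disc around $z$.

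So there are a constant $c$ and a uniform $\TC$ algorithm which, for all large $i$, computes from the first $i+c$ digits of the data a rational $z_i$ with $|z-z_i|\leq2^{-i-4}$. Put $u(i)=\frac1{16}(\lfloor2^{i+4}z_i\rfloor\bmod16)$. Then $\|2^iz-u(i)\|\leq1/8$.

Each of the sixteen conditions $u(i)=j/16$ is expressed by a first-order sentence with majority quantifiers over the positions below $i+c$. Its atomic relations are in $K$. By Remark~\ref{parameters} and induction on formulas, every subformula defines a relation of $i$ and its free variables that is in $K$. Thus $u\in K$ after a correction of finitely many values, and $z\in\KR$.

It follows that $\KR$ is a ring. It is a field, since $1/x$ is a simple root of $xt-1$. A real that is algebraic over $\KR$ is a simple root of its minimal polynomial, so it lies in $\KR$. Hence $\KR$ is real closed.

\noindent $3)\to1)$ is obvious.
\end{proof}

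\section{Criterion of $X$-Computable Presentability}\label{sec_criterion}

The lower bounds rest on the fact that a long computation can be hidden in a long gap between digits.

\begin{lemma}\label{padding}
Let a total function $g$ be computable from finitely many elements of $\KR$. Then there are numbers $4\leq N_0<N_1<\dots$ such that $N_k\geq g(k)$ for all $k$ and the set $\{2^{N_k}\mid k\in\omega\}$ is in $K$.
\end{lemma}
\begin{proof}
Interleaving codes of the digits of the given reals, we get a set $A\in K$ with $g\leq_TA$. Take a Turing machine with $A$ on a read-only tape which idles for four steps and then writes $g(0),g(1),\dots$ in unary, entering a special state after each value. Let $N_k$ be the step at which it enters this state after writing $g(k)$. In $N$ steps the machine uses $O(N)$ cells and reads at most $N+1=\ell(2^N)$ bits of $A$. So the set $\{2^{N_k}\mid k\in\omega\}$ is in $K$ by Lemma~\ref{blocks}.
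\end{proof}

\begin{proposition}\label{necessary}
Let $M$ be a countable set with $\KR\subseteq M\subseteq\R$. If $M$ has an $X$-computable copy, then $X$ dominates $\KR$ and $M$ has an $X$-listing. If $M$ is a group, then this listing can be taken to be full.
\end{proposition}
\begin{proof}
Let $\mu:\omega\to M$ be an $X$-computable presentation. The order and the graph of addition are $X$-computable. Starting from an index of $1$, we find by search an index of any dyadic rational. So $X$ can compare $\mu(n)$ with any dyadic rational, and $\mu$ is an $X$-listing. If $M$ is a group and $N$ is a common denominator of $r_0,\dots,r_n$, then $\sum r_j\mu(j)\in M$ if and only if $N\mu(m)=\sum(Nr_j)\mu(j)$ for some $m$. So the listing is full.

Consider the binary expansion of the fractional part of $\mu(n)$, taking the terminating one for dyadic numbers. Let $h(n,k)$ be the position of the $(k+1)$-st digit $1$ in it, and let $h(n,k)=0$ if there is no such digit. The function $h$ is $X$-computable: we generate the digits and test after each one whether the remainder is zero. Put $d(k)=\max_{n\leq k}h(n,k)$.

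Let $g$ and $N_k$ be as in Lemma~\ref{padding}. The real $\sum_k2^{-2^{N_k}}$ is in $\KR$, so it equals some $\mu(n)$. For $k\geq n$ we get $d(k)\geq h(n,k)=2^{N_k}\geq g(k)$.
\end{proof}

\begin{proposition}\label{sufficient}
Let $M$ be a countable group with $\Q\subseteq M\subseteq\R$. Suppose that $X$ dominates $M$ and that $M$ has a full $X$-listing $(x_n)$. Then the ordered group $M$ has an $X$-computable copy. If $M$ is a real closed field, then so does the ordered field $M$.
\end{proposition}
\begin{proof}
For the claim about fields, call a tuple of reals \emph{independent} if no non-zero rational polynomial vanishes at it. For the claim about groups, use only polynomials of degree at most $1$.

Let $\bar x$ be a tuple of members of the listing, and let $P_0,P_1,\dots$ list the relevant polynomials effectively. Independence of $\bar x$ means $(\forall j)\,P_j(\bar x)\neq0$, which is a $\Pi^0_2(X)$ condition on the indices. If $\bar x$ is independent, then from $\bar x$ one can compute a function $g$ with $|P_j(\bar x)|\geq2^{-g(j)}$. So if $d\leq_TX$ is the dominating function, then
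\[
\bar x\text{ is independent}\ \leftrightarrow\ (\exists c)(\forall j)\ |P_j(\bar x)|\geq2^{-d(j)-c}.
\]
This is a $\Sigma^0_2(X)$ condition. Thus $X'$ decides independence.

Let $e_k$ be the least $n$ such that $(x_{e_0},\dots,x_{e_{k-1}},x_n)$ is independent. Let $V$ be the rational vector space with a formal basis $y_0,y_1,\dots$, one vector for each $e_k$ that exists, and let $V_k$ be the span of $y_0,\dots,y_{k-1}$. We will find a linear map $\phi:V\to\R$ with the following properties.
\begin{itemize}
\item[(a)] The sequence $(\phi(y_k))$ is $X$-computable.
\item[(b)] $\phi(y_k)=r+\sum_{j\leq k}r_jx_{e_j}$ for some rationals $r,r_0,\dots,r_k$ with $r_k\neq0$.
\item[(c)] The group $L=\phi^{-1}(M)$ is c.e.\ in $X$.
\end{itemize}

This is enough. In the group case, by (b), the map $(q,v)\mapsto q+\phi(v)$ is an isomorphism of $\Q\oplus V$ onto the rational span of $M$. By (a), the sign of the image of a non-zero vector is found by approximation. So $\Q\oplus V$ becomes an $X$-computable ordered group. By (c), it has the $X$-c.e.\ subgroup $\Q\oplus L$, which is isomorphic to $M$. In the field case the reals $\phi(y_k)$ form an $X$-computable transcendence basis of $M$. For the same reason they generate an $X$-computable ordered field. Its real closure is $M$, and the Ershov--Madison theorem applies.

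If there are only finitely many $e_k$, put $\phi(y_k)=x_{e_k}$; then (c) holds by fullness. Otherwise, by the limit lemma, $e_k=\lim_se_{k,s}$ for an $X$-computable array $e_{k,s}$. At step $s$ we have a finitely generated group $L_s$ that spans $V_s$, and a linear map $\phi_s:V_s\to\R$. We maintain three conditions.
\begin{itemize}
\item[(i)] $\phi_s(L_s)\subseteq M$.
\item[(ii)] For $k<s$, the value $\phi_s(y_k)$ is given by an explicit expression $r+\sum_{j\leq k}r_jx_{e_{j,s}}$ with rational coefficients and $r_k\neq0$.
\item[(iii)] $|\phi_{s+1}(y_k)-\phi_s(y_k)|\leq2^{-s}$ for $k<s$.
\end{itemize}

\noindent\textbf{Step 0.} Put $L_0=V_0=\{0\}$.

\noindent\textbf{Step $s+1$.} Let $k<s$ be least with $e_{k,s+1}\neq e_{k,s}$, and let $k=s$ if there is no such number. Using the Hermite normal form, find a $\Z$-basis $z_0,\dots,z_{s-1}$ of $L_s$ such that $z_0,\dots,z_{j-1}$ span $V_j$ for every $j\leq s$. Define
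\[
\phi_{s+1}(z_j)=\begin{cases}\phi_s(z_j)&\text{if }j<k,\\ x_{e_{j,s+1}}+q_j&\text{if }k\leq j<s,\end{cases}
\qquad\phi_{s+1}(y_s)=x_{e_{s,s+1}}.
\]
Here the rationals $q_j$ are chosen so close to $\phi_s(z_j)-x_{e_{j,s+1}}$ that (iii) holds. This can be done $X$-effectively, since we know the rational matrix expressing the $y_j$ through the $z_j$. This matrix is triangular, so (ii) is preserved. All $\phi_{s+1}(z_j)$ and $\phi_{s+1}(y_s)$ lie in $M$.

Now look at those of the first $s$ vectors $v$, in a fixed enumeration of $V$, that lie in $V_{s+1}$. Say that $v$ is \emph{confirmed} if the coefficient tuple of the non-constant part of the expression for $\phi_{s+1}(v)$ appears in $D$ within $s$ steps. Since $\Q\subseteq M$, this implies $\phi_{s+1}(v)\in M$. Let $L_{s+1}$ be generated by $L_s$, $y_s$ and the confirmed vectors. Then (i) holds.

\smallskip
Once $e_{0,s},\dots,e_{k-1,s}$ have settled and $s\geq k$, the expressions defining $\phi_s$ on $V_k$ no longer change. So $\phi=\lim\phi_s$ exists. Property (a) follows from (iii), and (b) from (ii). By (i), $\bigcup_sL_s\subseteq L$. Conversely, if $v\in L$, then the final expression for $\phi(v)$ is eventually confirmed. Hence $L=\bigcup_sL_s$, which gives (c).
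\end{proof}

Propositions~\ref{group}, \ref{field}, \ref{necessary} and \ref{sufficient} together give the criterion.

\begin{theorem}\label{criterion}
Let $K$ be any admissible class. The structure $\KR$ has an $X$-computable copy if and only if $X$ dominates $\KR$ and $\KR$ has a full $X$-listing. If $\KR$ is divisible, then the word ``full'' may be omitted. If $\KR$ is closed under multiplication, then the same condition characterises the oracles that compute a copy of the field $\KR$.
\end{theorem}

When $K$ is the class of all functions in a countable Turing ideal, this is in substance the theorem of \cite{DGM}.

\section{Divisibility vs.\ the Halting Problem}\label{sec_halting}

\begin{lemma}\label{weights}
Let $f:\omega\to\{-1,0,1\}$ be in $K$, and let $\beta\in K_0$ satisfy $0\leq\beta(i)\leq i$. Then $x=\sum_i\beta(i)f(i)2^{-i-1}$ belongs to $\KR$.
\end{lemma}
\begin{proof}
We have $2^ix\equiv\sum_{j\geq0}\beta(i+j)f(i+j)2^{-j-1}\pmod1$. Put $J=\ell(i)+6$. The terms with $j\geq J$ add up in absolute value to at most $(i+J+1)2^{-J}\leq1/8$. The sum of the first $J$ terms is a function from $K$ by Lemma~\ref{blocks}. Now apply Lemma~\ref{fractional}.
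\end{proof}

\begin{theorem}\label{halting}
Let $K$ be any admissible class for which $\KR$ is not divisible. Then every copy of the abelian group $(\KR,+)$ computes $\emptyset'$.
\end{theorem}
\begin{proof}
Fix a prime $p$ and $c\in\KR\setminus p\KR$. Since $\Q\subseteq\KR$, we may assume $c=\sum f(i)2^{-i-1}$ with $f\in K$. We will construct $a\in\KR$ such that the $p$-adic ratio of $a$ and $c$ codes $\emptyset'$.

Fix a machine that accepts exactly the elements of $\emptyset'$. Let $H_i$ be the set of all $k$ with $p^{k+1}\leq i$ that it accepts within $\ell(i)$ steps. Put
\[
\alpha(i)=\sum_{k\in H_i}p^k,\qquad a=\sum_i\alpha(i)f(i)2^{-i-1},\qquad \alpha_m=\sum_{k\in\emptyset',\ k<m}p^k .
\]
Then $\alpha\in K_0$ and $\alpha(i)\leq i$, so $a\in\KR$ by Lemma~\ref{weights}.

Fix $m$, and choose $i_0$ such that $H_i$ and $\emptyset'$ agree below $m$ for all $i\geq i_0$. Put $\beta(i)=(\alpha(i)-\alpha_m)/p^m$ for $i\geq i_0$, and $\beta(i)=0$ for $i<i_0$. This is a function from $K_0$ with $0\leq\beta(i)\leq i$. For some rational $q$,
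\[
\frac{a-\alpha_mc}{p^m}=q+\sum_i\beta(i)f(i)2^{-i-1}.
\]
By Lemma~\ref{weights} again, $a-\alpha_mc\in p^m\KR$.

Suppose also $a-nc\in p^m\KR$, where $0\leq n<p^m$ and $n\neq\alpha_m$. Write $n-\alpha_m=p^jn'$ with $j<m$ and $p\nmid n'$. Then $p^jn'c\in p^m\KR$, so $n'c\in p\KR$. Hence $c\in p\KR$, a contradiction.

Thus $\alpha_m$ is the only $n$ with $0\leq n<p^m$ and $(\exists z)\ a-nc=p^mz$. In any copy of the group we find it by search, using $a$ and $c$ as parameters. Its digits in base $p$ give $\emptyset'$ below $m$.
\end{proof}

The hypothesis of Theorem~\ref{halting} is satisfied by a relativised complexity class, built in the manner of Baker, Gill and Solovay \cite{BGS}.

\begin{proposition}\label{example}
There is a computable set $A$ such that the class $K=\Pt^A$ of functions computable in polynomial time with the oracle $A$ is effective and admissible, and $\KR$ is not divisible.
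\end{proposition}
\begin{proof}
For every computable $A$ the class $\Pt^A$ is effective and admissible. By Proposition~\ref{divisible} it is enough to ensure $(\#A\bmod3)\notin\Pt^A$.

At step $e$ the set $A$ has been decided on a finite initial segment. Choose $n$ such that $2^n$ lies beyond this segment and exceeds the time allowed to the $e$-th polynomially clocked oracle machine on the input $2^{n+1}$. Run this machine on $2^{n+1}$, answering ``no'' to undecided queries. Some $j\in[2^n,2^{n+1})$ is not queried. Keep out of $A$ all other undecided numbers up to the maximum of $2^{n+1}$ and the queries. Then put $j$ into $A$ or leave it out so that the output differs from $\#A(2^{n+1})\bmod3$.
\end{proof}

With its usual numbering by clocked machines, this class satisfies all the restrictions of \cite[Section~8]{KK}.

\section{Non-archimedean Extensions}\label{sec_extensions}

The proof of Proposition~\ref{necessary} uses the archimedean property: a non-zero remainder eventually shows a digit $1$. In an extension of $\KR$ the remainder may be infinitesimal. We get round this by reading information from the ratio of two remainders, which is available however small they are.

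\begin{theorem}\label{extensions}
Let $K$ be an admissible class of computable functions. The following claims are equivalent.
\begin{enumerate}
\item The ordered group $\KR$ embeds into an $X$-computable ordered abelian group.
\item The ordered field $\Rc$ embeds into an $X$-computable real closed field.
\item $X$ is high or PA.
\end{enumerate}
\end{theorem}
\begin{proof}
$2)\to1)$ holds because $\KR\subseteq\Rc$.

\noindent $3)\to2)$. If $X$ is high, then $\Rc$ itself has an $X$-computable copy \cite{KKspectrum,DGM}. Let $X$ be PA, and let $(q_n)$ be a standard numbering of $\Q$. Extend the theory of real closed ordered fields by constants $c_e$. Add the axiom $|c_e-q_{\varphi_e(s)}|\leq2^{-s}$ whenever $\varphi_e(0),\dots,\varphi_e(s)$ are defined and the corresponding $s+1$ closed intervals have a common point. This theory is c.e., and it can be satisfied in $\R$. So it has an $X$-computable model $F$.

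Every computable real is the standard part of some $c_e$. A maximal archimedean subfield of a real closed field is isomorphic to the field of standard parts of its finite elements (see \cite[Proposition~2]{KK}). Hence $\Rc$ embeds into $F$.

\noindent $1)\to3)$. Let $\mu$ be an $X$-computable presentation of an ordered abelian group $G\supseteq\KO$, and assume that $X$ is not PA. We will compute from $X$ a function dominating all computable functions. As before, an index of any dyadic rational is found by search.

For $a,b\in G$ define a set $S(a,b)\subseteq\omega$ and elements $b_j$ as follows. Put $b_0=b$. If $8b_j>a$, put $j$ into $S(a,b)$ and let $b_{j+1}=4b_j-a$. Otherwise leave $j$ out and let $b_{j+1}=4b_j$. These sets are uniformly $X$-computable.

Suppose that $a>0$ and $b$ are in $\KO$, that $\sigma\in\{0,1\}^N$, and that
\begin{equation}\label{ratio}
\frac ba=\sum_{j<N}\sigma(j)4^{-j-1}+\varepsilon,\qquad|\varepsilon|\leq\frac{4^{-N}}8 .
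\end{equation}
Then $S(a,b)$ agrees with $\sigma$ below $N$. Indeed, if they agree below $j<N$, then
\[
4b_j/a=\sigma(j)+\sum_{j<i<N}\sigma(i)4^{j-i}+4^{j+1}\varepsilon .
\]
This is at most $\frac13+\frac18<\frac12$ when $\sigma(j)=0$, and at least $\frac78$ when $\sigma(j)=1$.

Fix machines accepting $U_0$ and $U_1$. Let $U_{i,N}$ be the set of all $j<N$ accepted by the machine for $U_i$ within $N$ steps. As $X$ is not PA, no set $S(a,b)$ separates $U_1$ from $U_0$. So there is a least number $R(a,b)=N$ such that
\[
U_{1,N}\not\subseteq S(a,b)\quad\text{or}\quad U_{0,N}\cap S(a,b)\neq\emptyset .
\]
The function $R$ is total and $X$-computable on indices. Note that
\begin{equation}\label{refute}
S(a,b)\cap[0,N)=U_{1,N}\ \rightarrow\ N<R(a,b).
\end{equation}
Let $\Phi(n)$ be the maximum of $n+1$ and all the numbers $R(\mu(i)-r,\mu(j)-r')$, where $i,j\leq n$ and $r,r'\in[0,1]$ are integer multiples of $2^{-2^{n+1}}$. The function $\Phi$ is $X$-computable and non-decreasing, and $\Phi(n)>n$. We claim that $k\mapsto\Phi^k(k)$, where $\Phi^k$ is the $k$-th iterate, dominates every computable function $g$.

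Take $N_k$ from Lemma~\ref{padding}, applied to $g$ and the class $K_0$. Put
\[
t_k=2^{N_k},\qquad \rho_k=\sum_{j\in U_{1,N_k}}4^{-j-1},\qquad x=\sum_k2^{-t_k},\qquad y=\sum_k\rho_k2^{-t_k}.
\]
Since $N_k\geq4$, we have $t_{k+1}-t_k\geq t_k\geq2N_k+4$. Clearly $x\in\KO$. The digit of $y$ at a position $i$ is $1$ exactly when $i=2^N+2j+2$, where $N=\ell(i)-1$ is one of the $N_k$ and $j\in U_{1,N}$. This can be decided in polynomial time and linear space, so $y\in\KO$.

Let $x_k$ and $y_k$ be the sums of the first $k$ terms of the two series. Then
\[
x-x_k=2^{-t_k}(1+\delta),\qquad y-y_k=2^{-t_k}(\rho_k+\delta'),
\]
where $0\leq\delta'\leq\delta\leq2^{1+t_k-t_{k+1}}\leq4^{-N_k}/8$. The ratio of these numbers differs from $\rho_k$ by at most $\delta$. So \eqref{ratio} holds with $N=N_k$ and with $\sigma$ the characteristic string of $U_{1,N_k}$. By \eqref{refute}, $N_k<R(x-x_k,y-y_k)$.

The numbers $x_{k+1},y_{k+1}\in[0,1]$ are multiples of $2^{-t_k-2N_k}$, and $t_k+2N_k\leq2^{N_k+1}$. Choose $k_0$ such that $x$ and $y$ have $\mu$-indices below $N_{k_0}$. Then $N_{k+1}<\Phi(N_k)$ for all $k\geq k_0$. For $k\geq N_{k_0}$ we obtain
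\[
g(k)\leq N_k\leq\Phi^{k-k_0}(N_{k_0})\leq\Phi^k(k).
\]
By Martin's theorem, $X$ is high.
\end{proof}

\begin{remark}
Let $F$ be a real closed field whose field of standard parts lies between $\KO$ and $\Rc$. Then every $X$ computing a copy of $F$ is high. Indeed, we used the assumption that $X$ is not PA only to know that no $S(a,b)$ is a separating set. In $F$ the set $S(a,b)$ is computable: this is clear for $a=0$, and otherwise it is computed from the rational cut of $b/a$, which is computable. So none of these subfields of $\Rc$ is the archimedean part of a computable real closed field, in contrast with the example of \cite{MO}.
\end{remark}

\section{Degree spectra of the structures $\KR$}\label{sec_spectra}

\begin{theorem}\label{main}
Let $K$ be an effective admissible class, for example any class satisfying the restrictions of \cite[Section~8]{KK}. Then $\KR$ is an ordered group, and its degree spectrum is as follows.
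\begin{enumerate}
\item If $\KR$ is divisible, that is, if $K$ is closed under counting modulo every odd prime, then the spectrum is $\{\mathbf{d}\mid\mathbf{d}'\geq\mathbf{0}''\}$.
\item Otherwise the spectrum is $\{\mathbf{d}\mid\mathbf{d}\geq\mathbf{0}'\}$.
\end{enumerate}
Both cases occur. If $\KR$ is closed under multiplication, then it is a real closed field, and the spectrum of this field, with or without the order, is $\{\mathbf{d}\mid\mathbf{d}'\geq\mathbf{0}''\}$.
\end{theorem}
\begin{proof}
The algebraic claims are Propositions~\ref{group}, \ref{divisible} and \ref{field}. Let $(\mathcal{F}_n)$ be a computable sequence of all unary functions of $K$. The reals
\[
m+\sum_i\big(\min(\mathcal{F}_n(i),2)-1\big)2^{-i-1},\qquad m\in\Z,\ n\in\omega,
\]
form a computable listing $(x_n)$ of $\KR$. In particular $\KR\subseteq\Rc$, so $X$ dominates $\KR$ if and only if $X$ is high. Case (1) and the claim about fields now follow from Theorem~\ref{criterion}.

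In case (2) every copy computes $\emptyset'$ by Theorem~\ref{halting}. For the converse, equality of computable reals is a $\Pi^0_1$ relation, so the condition $(\exists n)\,\sum r_jx_j=x_n$ is $\Sigma^0_2$. Hence $(x_n)$ is a full $\emptyset'$-listing. Since $\emptyset'$ is high, Theorem~\ref{criterion} gives a $\emptyset'$-computable copy.

Case (1) occurs for $K=\mathcal{E}_2$, which is closed under counting. Case (2) occurs by Proposition~\ref{example}.
\end{proof}

The order matters only in case (1). There the group $(\KR,+)$ is a countable rational vector space and has a computable copy. In case (2) its spectrum is again the cone above $\mathbf{0}'$.

\begin{corollary}
The polynomial time computable reals, the $\mathcal{E}_n$-reals $\widetilde{\mathcal{E}_n}$ for $n\geq2$, and the primitive recursive reals are real closed fields. The degree spectrum of each of them, as a field or as an ordered group, is the set of high degrees. Each of them embeds into an $X$-computable ordered field if and only if $X$ is high or PA.
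\end{corollary}
\begin{proof}
The corresponding classes are closed under counting. Apply Theorems~\ref{extensions} and \ref{main}.
\end{proof}

\begin{corollary}
The ${\rm SP}$-numbers form an ordered group. Its degree spectrum is the set of high degrees if $\Pt={\rm Mod}_p\Pt$ for every odd prime $p$, and the cone above $\mathbf{0}'$ otherwise. They form a field if and only if $\Pt={\rm PP}$.
\end{corollary}
\begin{proof}
By Remark~\ref{parameters}, the class $\Pt$ is closed under counting if and only if it contains every $\#\Pt$ function, which is equivalent to $\Pt={\rm PP}$. In the same way it is closed under counting modulo $p$ if and only if $\Pt={\rm Mod}_p\Pt$. Apply Proposition~\ref{field} and Theorem~\ref{main}.
\end{proof}

So to decide which of the two spectra the ${\rm SP}$-numbers have is to settle an open problem of complexity theory.

Finally, Propositions~\ref{necessary} and \ref{sufficient} also apply to sets of reals that do not come from a class closed under superposition.

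\begin{corollary}
Let $M$ be a divisible ordered group or a real closed field with $\KO\subseteq M\subseteq\Rc$. Then $M$ has an $X$-computable copy if and only if $X$ is high and $M$ has an $X$-listing. In particular, if $M$ has a computable listing, then its degree spectrum is the set of high degrees.
\end{corollary}

An example is the ordered group of reals that can be approximated within $2^{-n}$ in space $O(n)$.

\end{document}
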